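# A short construction of optimal-access cooperative MSR codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Xu and Liu constructed optimal-access cooperative MSR codes for all admissible $(n,k,d,h)$, over every finite field of size at least $n+d-k$, with the smallest sub-packetization known. We give a short proof of their theorem by a different explicit construction. The proof uses no induction and repairs all erasure patterns by the same argument. It also gives more: every pattern is repaired from arbitrary helpers with one round of collaboration, which they left as an open problem.

## 1. Introduction

### The model

Fix integers $k\ge1$, $h\ge2$ and $k\le d\le n-h$. Write $[n]=\{1,\dots,n\}$ and

$$s=d-k,\qquad \delta=s+h,\qquad g=\Big\lfloor \frac n\delta\Big\rfloor,\qquad m=\binom nh-g\left(\binom{\delta}{h}-1\right).$$

Note that $n\ge\delta+k>\delta$, so $g\ge1$.

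An $(n,k,\ell)$ *MDS array code* over a finite field $F$ is a $k\ell$-dimensional subspace of $(F^\ell)^n$ in which any $k$ of the $n$ components determine the codeword. The components are called *nodes*, and $\ell$ is the *sub-packetization*.

In cooperative repair, a set $H$ of $h$ nodes fails. Each failed node downloads data from its own set of $d$ surviving helpers. The failed nodes then exchange data, and each must recover its content. At least $h(d+h-1)\ell/\delta$ symbols must be transmitted, and at least $hd\ell/\delta$ must be read at the helpers [4; 1, eq. (1)]. A code meeting both bounds for every $H$ is an *optimal-access cooperative MSR code*.

### Previous results

Zhang, Zhang and Wang [3] constructed such codes with $\ell=\delta^{\binom nh}$. Zhang and Xu [2] reduced this to $\ell=\delta^m$ for $h=2$ and $d=n-2$. Zhang, Xu and Liu [1] obtained $\ell=\delta^m$ for all parameters and all $|F|\ge n+d-k$. This is the best result I know of.

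There are two proofs in [1]. The first gives a parity-check matrix and uses three double inductions: one for the MDS property and one for each of two kinds of erasure pattern. The second starts from an arbitrary $[n+d-k,d]$ MDS code and carries seven auxiliary repair properties through compositions of two transformations.

In both constructions, some erasure patterns need $d-k$ prescribed helpers and several rounds of collaboration. Removing these restrictions is posed as a problem in [1, §VII-B].

### The result

**Theorem 1.** *Let $|F|\ge n+d-k$, and let $C_0$ be any linear $[n+d-k,d]$ MDS code over $F$, for example a Reed–Solomon code. From $C_0$ one obtains an explicit $(n,k,\ell)$ MDS array code over $F$, with $\ell=\delta^m$, that has the following property.*

*For every set $H$ of $h$ failed nodes, and every choice of $d$ surviving helpers for each of them, there is a linear repair scheme in which*

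1. *each $i\in H$ reads and downloads $\ell/\delta$ stored symbols from each of its helpers, at positions depending only on $i$ and $H$;*
2. *in a single round, each failed node sends $\ell/\delta$ symbols to each other failed node.*

Both lower bounds are met. So Theorem 1 contains the main theorem of [1] and removes its two restrictions. The code is given by one formula, and its parity-check matrix is (6) below. Apart from $C_0$, it needs only $\delta$ distinct elements of $F$ and an irreducible polynomial of a prescribed degree. Every such choice works.

### Idea and credit

Each layer of our code is a word of $C_0$ over an extension field $F(\theta)$. The $s$ spare coordinates of this word equal $\theta$ times certain checks on neighbouring layers. Any $d$ helpers determine a whole layer, so repair is immediate. The MDS property holds because $\theta^{-1}$ has too large a degree to be an eigenvalue of a certain matrix over $F$. Writing the symbols over $F$ multiplies $\ell$ by the degree of $\theta$. We pay for this factor by covering the erasure patterns slightly more efficiently than [1].

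Layered checks scaled by one scalar were used for single failures by Sasidharan, Agarwal and Kumar [5] and by Rawat, Koyluoglu and Vishwanath [6], with the scalar chosen nonconstructively in a large field. Our small blocks are the building block of [3]. Letting one digit serve all $h$-subsets of a set of $\delta$ nodes is the idea of [1, 2]. Avoiding the roots of a polynomial by taking an element of large degree is a standard device.

Three things are new here: a Vandermonde check that replaces the pairwise coupling of [1] and allows the $\delta$-sets to overlap, the degree bound in Lemma 3, and the cover in Section 5.

## 2. The code

A *cover* is a family $\mathcal B$ of subsets of $[n]$, called *blocks*, such that every $h$-subset of $[n]$ lies in some block. Each block is either *large*, of size $\delta$, or *small*, of size $h$. Let $b$ be the number of large blocks. We allow $s=0$; then the two kinds behave identically and all vectors of length $s$ are empty.

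Give each block $B$ an alphabet $X_B\supseteq B$ of size $\delta$ and an $s\times\delta$ matrix $V_B$ over $F$ with columns $v_{B,x}$, $x\in X_B$:

- If $B$ is large, then $X_B=B$, and $V_B$ is a Vandermonde matrix on $\delta$ distinct elements of $F$.
- If $B$ is small, then $X_B=B\cup\{n+1,\dots,n+s\}$ and $V_B=(\,0\mid I_s\,)$, with the zero columns indexed by $B$.

In both cases,

$$\text{for every $h$-subset } H\subseteq B,\text{ the vectors } v_{B,x}\ (x\in X_B\setminus H)\text{ form a basis of }F^s. \tag{1}$$

A *layer* is an element $a=(a_B)_{B\in\mathcal B}$ of $L=\prod_{B\in\mathcal B}X_B$. Write $a^{B\to x}$ for the layer obtained from $a$ by replacing the digit $a_B$ with $x$.

Let $K=F(\theta)$ be an extension of degree $e$, with $\theta\ne0$. Let $C\subseteq K^{n+s}$ be the $K$-span of $C_0$. It has the same generator matrix as $C_0$, so any $d$ coordinates determine a word of $C$.

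Node $j$ stores a vector $c_j=(c_j(a))_{a\in L}\in K^L$. Each entry is stored as its $e$ coordinates over $F$, so the sub-packetization over $F$ is

$$\ell=e\,\delta^{|\mathcal B|}.$$

For each layer $a$, define vectors in $K^s$ by

$$p^B(a)=\sum_{x\in X_B}c_{a_B}\big(a^{B\to x}\big)\,v_{B,x},\qquad p(a)=\sum_{B\in\mathcal B}p^B(a), \tag{2}$$

with the convention that $c_j=0$ for $j>n$. **The code $\mathcal C$** consists of all $(c_1,\dots,c_n)$ such that

$$\big(c_1(a),\dots,c_n(a),\ \theta\,p(a)\big)\in C\qquad\text{for every }a\in L. \tag{3}$$

## 3. Repair

**Lemma 2.** *The code $\mathcal C$ has the repair property stated in Theorem 1.*

*Proof.* Choose a block $B\supseteq H$. For $i\in H$, let $L_i=\{a\in L:a_B=i\}$. This is a $1/\delta$ fraction of the layers.

*Download.* Node $i$ reads the layers in $L_i$ from each of its $d$ helpers. For every $a\in L_i$, it now knows $d$ coordinates of the word (3). It therefore knows all of $c_1(a),\dots,c_n(a)$ and $p(a)$.

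For $B'\ne B$, the term $p^{B'}(a)$ involves only the layers $a^{B'\to x}$, which also lie in $L_i$. So node $i$ can subtract these terms from $p(a)$ and obtain

$$p^B(a)=\sum_{x\in X_B}c_i\big(a^{B\to x}\big)\,v_{B,x}\qquad(a\in L_i). \tag{4}$$

*Collaboration.* Each $j\in H\setminus\{i\}$ has computed the restriction of $c_i$ to $L_j$ from its own download. It sends these $\ell/\delta$ symbols to $i$.

Node $i$ now knows the terms of (4) with $x\in H$. By (1), it can solve for the other $s$ values $c_i(a^{B\to x})$. Every layer has the form $a^{B\to x}$ with $a\in L_i$ and $x\in X_B$, so node $i$ has recovered $c_i$. ∎

## 4. The MDS property

**Lemma 3.** *If $e>s^{b+1}$, then $\mathcal C$ is an $(n,k,\ell)$ MDS array code over $F$.*

*Proof.* Condition (3) imposes $n+s-d=n-k$ linear equations over $K$ per layer. Hence $\dim_K\mathcal C\ge k|L|$, that is, $\dim_F\mathcal C\ge k\ell$. It therefore suffices to show that a codeword $c$ vanishing on a set $J$ of $k$ nodes is zero.

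*Reduction to an eigenvalue.* Let $p_1,\dots,p_s\in K^L$ be the components of $p$. The $d$ coordinates $J\cup\{n+1,\dots,n+s\}$ form an information set of $C_0$. So (3) gives constants $\mu_{iu}\in F$ with

$$c_i=\theta\sum_{u=1}^s\mu_{iu}\,p_u\qquad(i\in[n]). \tag{5}$$

If $s=0$, this says $c=0$. Assume $s\ge1$.

For $i\in B$ and $w\in[s]$, let $Q_{B,i,w}$ be the $X_B\times X_B$ matrix whose row $i$ is row $w$ of $V_B$ and whose other rows are zero. Let it act on $F^L=\bigotimes_{B'\in\mathcal B}F^{X_{B'}}$ through the factor $B$, and likewise on $K^L$. Then (2) reads

$$p_w=\sum_{B}\sum_{i\in B}Q_{B,i,w}\,c_i .$$

Substituting (5) gives $p=\theta Np$. Here $N$ is the matrix over $F$, acting on $(F^L)^s$, whose $(w,u)$ submatrix is

$$\sum_B\sum_{i\in B}\mu_{iu}\,Q_{B,i,w}.$$

If $c\ne0$, then $p\ne0$ by (5), so $\theta^{-1}$ is an eigenvalue of $N$.

*The eigenvalues of $N$ have small degree.* For each $B$, we choose a basis of $F^{X_B}$, divided into ordered cells, such that every $Q_{B,i,w}$ maps each cell into the span of that cell and the earlier ones.

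- If $B$ is small, the only nonzero entry of $Q_{B,i,w}$ is in position $(i,n+w)$, above the diagonal. Take the standard basis, with cells of size $1$.
- If $B$ is large, every $Q_{B,i,w}$ vanishes on $\ker V_B$, which has codimension $s$. Take a basis of $\ker V_B$, with cells of size $1$, and complete it by one last cell of size $s$.

The tensor product of these bases is a basis of $F^L$, divided into product cells of size at most $s^b$. Order these cells lexicographically. Each $Q_{B,i,w}$ can only keep or lower the cell index in factor $B$, and it leaves the other factors unchanged. So all the $Q_{B,i,w}$ are block upper triangular with respect to the product cells.

In $(F^L)^s$, group the $s$ copies of each product cell together. Then $N$ is block upper triangular over $F$, with diagonal blocks of order at most $s^{b+1}$. Every eigenvalue of $N$ therefore has degree at most $s^{b+1}$ over $F$. But $\theta^{-1}$ has degree $e>s^{b+1}$. Hence $c=0$. ∎

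## 5. Proof of Theorem 1

Read node numbers modulo $n$. As large blocks, take the intervals

$$G_u=\{(u-1)\delta+1,\dots,u\delta\}\qquad(u=1,\dots,g)$$

and their shifts $G_u+1$. Thus $b=2g$. As small blocks, take all $h$-sets that lie in no large block.

The $G_u$ are disjoint, so together they contain $g\binom\delta h$ sets of size $h$.

The shifts are also disjoint from one another. The number of $h$-subsets of $G_u+1$ that contain the node $u\delta+1$ is

$$\binom{\delta-1}{h-1}=\binom{s+h-1}{s}\ge s+1 .$$

Each of these sets meets $G_u$, since $h\ge2$. It also meets the complement of $G_u$, since $n>\delta$. So it lies in none of $G_1,\dots,G_g$. Therefore

$$|\mathcal B|\le 2g+\binom nh-g\binom\delta h-g(s+1)=m-gs .$$

Take $e=\delta^{\,m-|\mathcal B|}$, so that $\ell=\delta^m$.

We have $\delta^s\ge(s+2)^s>s^3$. The last inequality is clear for $s\ge3$, and for $s=0,1,2$ it reads $1>0$, $3>1$ and $16>8$. Since $g\ge1$,

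$$e\ \ge\ \delta^{gs}\ >\ s^{3g}\ \ge\ s^{2g+1}=s^{b+1}.$$

Lemmas 2 and 3 now give the theorem. ∎

## 6. Complements

### The parity-check matrix over $F$

Let $(\eta_{tj})$ be an $(n-k)\times(n+s)$ parity-check matrix of $C_0$. For example, take $\eta_{tj}=\lambda_j^{t-1}$ with distinct $\lambda_j\in F$. Let $\Theta$ be the $e\times e$ companion matrix that represents multiplication by $\theta$. Then (3) is the system $\sum_{j=1}^nA_{t,j}c_j=0$ for $t\in[n-k]$, where

$$A_{t,j}=\eta_{tj}I_\ell+\sum_{w=1}^s\eta_{t,n+w}\sum_{B\ni j}Q_{B,j,w}\otimes\Theta\ \in F^{\ell\times\ell}. \tag{6}$$

So one construction gives both forms of the result in [1]: an explicit parity-check matrix over $F$, and a transformation of an arbitrary scalar MDS code. The codes themselves differ from those of [1].

### Smaller sub-packetization

Lemmas 2 and 3 hold for every cover. Using only large blocks gives the following.

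**Corollary 4.** *Suppose that every $h$-subset of $[n]$ lies in one of $M$ given subsets of size $\delta$. Then Theorem 1 also holds with*

$$\ell=(s^{M+1}+1)\,\delta^M\le\delta^{2M+1}.$$

For $(n,k,d,h)=(7,4,5,2)$, the seven lines of the Fano plane give $\ell=2\cdot3^7=4374$. The constructions of [1, 2] have $\ell=3^{17}$.

Rödl [7] proved that, for fixed $\delta>h$ and $n\to\infty$, such covers exist with $M=(1+o(1))\binom nh/\binom\delta h$. Thus, for fixed $h$ and fixed $s\ge1$, one can achieve

$$\log_\delta\ell\ \le\ (2+o(1))\binom nh\Big/\binom\delta h .$$

Here $\binom\delta h\ge3$, while the exponent in [1] is $m=(1-o(1))\binom nh$. Rödl's theorem is used only for this last estimate.
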